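\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ham}{\mathrm{Ham}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Attractors under Noise: Near-Optimal Lossy Compression of Repetitive Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dictionary compressors rely on exact repetitions, and a small constant rate of errors makes even the most repetitive text look incompressible to them. Kempa and Prezza unified these compressors through string attractors. We show that attractors also give efficient \emph{lossy} compression with worst-case guarantees. Let $E$ be the Hamming distance from a string $Y$ of length $n$ to the closest string having an attractor of size $k$. Our main result is a deterministic polynomial-time compressor that writes $k\cdot(\log n/\epsilon)^{\bigO(1)}$ bits, from which a string within distance $(1+\epsilon)E$ of $Y$ is decoded in polynomial time. It therefore competes at once with the best approximation of $Y$ by an LZ77 parse, a grammar, a macro scheme or a run-length Burrows-Wheeler transform. No assumption is made on the text or on the errors, and for constant $\epsilon$ the size is optimal up to a polylogarithmic factor. The code is not itself a grammar. When a grammar is required, we find one of size $k\,\mathrm{polylog}\,n$ within distance $\bigO(E\log n/\log\log n)$, also for edit distance. Together, the two algorithms recover a repetitive text up to $o(n)$ errors, in grammar-compressed form, from a single copy corrupted at any constant rate that leaves it correlated with the original.
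\end{abstract}

\section{Introduction}

A text with long repetitions is best compressed by replacing repeated substrings with references. LZ77, straight-line programs (SLPs), macro schemes and the run-length Burrows-Wheeler transform all profit from such repetitions. Kempa and Prezza~\cite{KP18} identified what they have in common. Each of them yields a \emph{string attractor}, a set of positions that meets some occurrence of every substring. Conversely, an attractor of size $k$ yields an SLP of size $\bigO(k\log^2 n)$. This point of view has since led to indexes~\cite{CEKNP21}, to the substring complexity measure~\cite{KNP23}, and to suffix arrays in compressed space~\cite{KK23}. See~\cite{DK26} for the current state of random access.

These results concern exact repetitions. If one percent of the bits of a repetitive binary text are flipped at random, its smallest attractor grows to $\Omega(n/\log n)$ positions, as for a random text (Example~\ref{ex:noise}). The text is still close to a highly compressible one, but the bounds above no longer show it. One would like to find a short description of a nearby string. The difficulty is that the input may contain no long repetition from which to start.

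Lossy compression has a large literature in information theory. Ziv~\cite{Ziv80} developed rate--distortion theory for individual sequences against finite-state encoders. Lossy variants of Lempel-Ziv coding based on approximate matching appear in~\cite{SG93,LS97,Kon99}. Yang and Kieffer~\cite{YK96} search for a nearby string with a short Lempel-Ziv code, and Jalali and Weissman~\cite{JW12} replace exhaustive search by simulated annealing. These works bound the limiting number of bits per symbol, so they do not distinguish a code of $n/\log n$ bits from one of $n^{0.01}$ bits. The theory based on Kolmogorov complexity~\cite{VV10} makes this distinction, but is not effective. Among worst-case algorithms, those for the smallest grammar~\cite{Ryt03,CLL05} treat only zero distortion. Clustering the blocks of one length $\ell$ tolerates errors, but pays for $k$ centers of length $\ell$ and for $n/\ell$ references, hence for at least $\sqrt{kn}$ items.

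The closest algorithmic work we know is on tensor-train approximation~\cite{Ose11,MWZ24}. Read as a statement about strings, it gives near-optimal least-squares approximations when all repetitions are aligned to one fixed hierarchy of blocks. Dictionary compressors copy from arbitrary offsets, and then the matrices formed by aligned blocks need not have low rank.

\paragraph{Our Contributions}
Let $E$ be the distance from the input $Y$ to the closest string with an attractor of size $k$. Our main result, Theorem~\ref{thm:main}, is an approximation scheme for Hamming distance:
\begin{quote}
In deterministic polynomial time, $Y$ can be encoded in $\bigO(k\,\epsilon^{-10}\log^{20}n)$ bits that decode, in polynomial time, to a string within distance $(1+\epsilon)E$ of $Y$.
\end{quote}
The guarantee is multiplicative for every value of $E$. By the reductions of~\cite{KP18}, $k$ may be replaced by the output size of any of the compressors above, run on any string close to $Y$. To our knowledge, no polynomial-time algorithm was previously known to achieve size $k\,\mathrm{polylog}\,n$ together with a nontrivial worst-case bound on the distortion.

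We first prove a result in which the output is an ordinary grammar (Theorem~\ref{thm:slp}). It holds for both Hamming and edit distance, and loses $\bigO(E)$ in distance at each of $\log_\tau(n/k)$ scales. Table~\ref{tab:results} lists some choices of $\tau$. The main theorem removes this accumulation of errors. At each scale we give up staying close to the current approximation, and preserve only its correlation with compressible strings. That correlation can be preserved to high accuracy using linear combinations of a few shifted blocks. A gradient method then turns the correlations into a string.

As an application, Corollary~\ref{cor:noise} takes one randomly corrupted copy of a string $T$ with an attractor of size $k$. It returns an SLP of size $\bigO(k\log^4n)$ for a string that differs from $T$ in $\bigO(k^{1/11}n^{10/11}\log^3n)$ positions.

Several ingredients are borrowed. Windows around attractor positions are used for random access in~\cite{KP18}, following block trees~\cite{BGG15}. Our step at one scale is a form of weak regularity~\cite{FK99,TTV09}, implemented by matching pursuit~\cite{MZ93} and analyzed by length-squared sampling~\cite{FKV04}. Minimizing a loss through indistinguishability is an idea of Gopalan et al.~\cite{GHK23}, and we use the regret analysis of Zinkevich~\cite{Zin03}. What is new is a regularity step that allows unknown shifts, has error relative to $E$, and composes over all scales with a description that stays linear in $k$.

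The results have clear limits. We do not obtain constant-factor distortion with a \emph{grammar} of size $k\,\mathrm{polylog}\,n$, nor an approximation scheme for edit distance. The code of Theorem~\ref{thm:main} has no fast random access that we know of, and its exponents are far from practical. We also do not resolve the main lossless question in the area, fast random access in space linear in the LZ77 parse~\cite{DK26}.

\begin{table}
\centering
\caption{Approximating a string at distance $E$ from one with an attractor of size $k$. The first row takes exponential time and the others take deterministic polynomial time. In the second row $\epsilon$ is constant.}
\label{tab:results}
\begin{tabular}{llll}
\toprule
Method & Output size & Distortion & Distance\\
\midrule
Exhaustive search with \cite{KP18} & $\bigO(k\log^2n)$ rules & $E$ & Hamming, edit\\
Thm.~\ref{thm:slp}, $\tau=\lceil n^\epsilon\rceil$ & $\bigO(kn^\epsilon\log^2n)$ rules & $\bigO(E)$ & Hamming, edit\\
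Thm.~\ref{thm:slp}, $\tau=\Theta(\log n)$ & $\bigO(k\log^5n)$ rules & $\bigO(E\log n/\log\log n)$ & Hamming, edit\\
Thm.~\ref{thm:slp}, $\tau=2$ & $\bigO(k\log^4n)$ rules & $\bigO(E\log n)$ & Hamming, edit\\
Thm.~\ref{thm:main} & $\bigO(k\epsilon^{-10}\log^{20}n)$ bits & $(1+\epsilon)E$ & Hamming\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

The input is a string $Y$ of length $n\ge2$ over $\Sigma=[1..\sigma]$, with $\sigma\le n^{\bigO(1)}$, and an integer $1\le k\le n$. For an interval $I$ we write $Y[I]$ for the corresponding substring. Logarithms are binary unless a base is given.

We let $d$ stand for either the Hamming distance $\ham$, which is infinite for strings of different lengths, or the unit-cost edit distance. Both obey the triangle inequality and $d(uu',vv')\le d(u,v)+d(u',v')$.

An \emph{alignment} of a string $Z$ to $Y$ is a factorization $Z=Z_1\cdots Z_n$, where factors may be empty. Its \emph{error function} is $f(x)=d(Y[x],Z_x)$. For an interval $I$, put $f(I)=\sum_{x\in I}f(x)$ and let $Z\langle I\rangle$ be the concatenation of the $Z_x$ with $x\in I$. Then $d(Y[I],Z\langle I\rangle)\le f(I)$. An \emph{optimal} alignment has total error $d(Y,Z)$, and can be found in polynomial time.

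\begin{lemma}\label{lem:crop}
If $|u|=|v|$, then $d(u[I],v[I])\le d(u,v)$ for every interval $I$.
\end{lemma}
\begin{proof}
This is clear for Hamming distance. For edit distance, write $u=u_1u_2u_3$ with $u_2=u[I]$, and split $v=v_1v_2v_3$ so that $\sum_i d(u_i,v_i)=d(u,v)$. We obtain $v[I]$ from $v_2$ by moving its two ends by $\big||u_1|-|v_1|\big|\le d(u_1,v_1)$ and $\big||u_3|-|v_3|\big|\le d(u_3,v_3)$ positions. The triangle inequality completes the proof.
\end{proof}

An SLP is an acyclic grammar with one rule $X\to a$ or $X\to X'X''$ per nonterminal, and its size is the number of rules. We use the following consequence of concatenation and substring extraction in AVL grammars.

\begin{lemma}[Rytter~\cite{Ryt03}]\label{lem:avl}
Let $X_1,\dots,X_s$ be nonempty strings of length at most $N$, where $N\ge2$. Suppose that each is given as a symbol, as a concatenation of two earlier strings, or as a substring of an earlier string. Then an SLP of size $\bigO(s\log N)$ for $X_s$ can be built in polynomial time.
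\end{lemma}

We also need the standard greedy bound. Given numbers $b(I,J)\ge0$, define $F(D)=\sum_I\max_{J\in D}b(I,J)$ and $F(\emptyset)=0$. The \emph{greedy algorithm} starts from the empty set and repeatedly adds an element that increases $F$ the most.

\begin{lemma}[\cite{NWF78}]\label{lem:greedy}
If $|D^*|\le K$, then after $t$ steps the greedy set $D$ satisfies $F(D)\ge(1-e^{-t/K})F(D^*)$.
\end{lemma}

\section{Distance to Compressibility}

A set of positions of $T$ is an \emph{attractor}~\cite{KP18} if each nonempty substring of $T$ has an occurrence containing one of them. Let $\gamma^*(T)$ be the least size of an attractor.

\begin{definition}
The \emph{distance of $Y$ to $k$-compressibility} is $E_k(Y)=\min\{d(Y,T):T\in\Sigma^*,\ \gamma^*(T)\le k\}$.
\end{definition}

Note that $E_k(Y)\le n$, since a unary string has an attractor of size one. If $T$ has an LZ77 parse, an SLP, a macro scheme or a run-length Burrows-Wheeler transform of size $s$, then $\gamma^*(T)\le2s$~\cite{KP18}. Competing with $E_k$ thus means competing with all of these representations. Deciding whether $E_k(Y)=0$ is NP-complete~\cite{KP18}. Unless $\mathrm{P}=\mathrm{NP}$, no efficient algorithm can therefore return a string together with an attractor of size $k$ while approximating $E_k(Y)$ within any factor.

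\begin{example}\label{ex:noise}
Let $T$ be binary with $\gamma^*(T)\le k$, and obtain $Y$ by flipping each bit independently with a fixed probability $0<p<1/2$. With high probability $E_k(Y)\le(p+o(1))n$. Two different windows of $Y$ of length $\ell$, overlapping or not, are equal with probability at most $(1-p)^\ell$, as one sees by revealing $Y$ from left to right. So for some $\ell=\bigO(\log n)$ all windows are distinct with high probability. A position lies in at most $\ell$ windows, whence $\gamma^*(Y)=\Omega(n/\log n)$.
\end{example}

\begin{lemma}\label{lem:pad}
For any symbol $\#$ and any $m\ge1$, both $\gamma^*(T\#^m)$ and $\gamma^*(T^m)$ are at most $\gamma^*(T)+1$.
\end{lemma}
\begin{proof}
In both strings, a substring that does not occur in $T$ has an occurrence containing position $|T|+1$.
\end{proof}

The next lemma is the only other property of attractors that we need. It says that the substrings of one length fall into few classes, whose members agree up to a small shift.

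\begin{lemma}\label{lem:classes}
Let $(t_I)$ be a family of substrings of $T$, all of length $\ell+2h$, where $\ell\ge1$ and $h\ge0$. The family can be partitioned into at most $\gamma^*(T)\lceil(\ell+2h)/(h+1)\rceil$ classes and assigned integers $o_I$ so that, for $I,J$ in the same class,
\[
|o_J-o_I|\le h\qquad\text{and}\qquad t_I[i]=t_J[i+o_J-o_I]\quad\text{for all }h<i\le h+\ell .
\]
\end{lemma}
\begin{proof}
Fix a smallest attractor. Choose an occurrence of $t_I$ containing an attractor position $p_I$, and let $o_I\in[1..\ell+2h]$ be the index of $p_I$ in this occurrence. Then $t_I[i]=T[p_I+i-o_I]$. Classify by the pair $(p_I,\lceil o_I/(h+1)\rceil)$.
\end{proof}

Our algorithms know neither $T$ nor these classes. Both appear only in the analysis.

\section{Approximation by Grammars}

\begin{theorem}\label{thm:slp}
Let $d$ be the Hamming or the edit distance, let $2\le\tau\le n$ be an integer, and let $L=\max\{1,\lceil\log_\tau(n/k)\rceil\}$. In deterministic polynomial time we can build an SLP of size $\bigO(k\tau L^2\log^2n)$ generating a string $Z$ with $d(Y,Z)\le11L\cdot E_k(Y)$.
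\end{theorem}
\begin{proof}
A \emph{grid} of width $\ell$ and shift $s\in[0..\ell-1]$ cuts $[1..n]$ into \emph{blocks} after every position congruent to $s$ modulo $\ell$. For $j=0,\dots,L$ we construct a grid of width $\tau^j$, a set of strings $D_j$, and a string $Z^{j}$ aligned to $Y$. We maintain the invariant that $Z^j\langle I\rangle$ is a substring of a member of $D_j$ for every block $I$ of the grid. Let $f_j$ be the error function of the alignment and let $c_j$ be its total error. Initially $Z^0=Y$, $D_0=\Sigma$ and $c_0=0$.

\emph{From level $j$ to level $j+1$.} Put $\ell=\tau^{j+1}$, $h=\lfloor\ell/(2L)\rfloor$ and $K=(k+1)(2L+2)$. We do the following for each of the $\ell$ shifts, and keep the outcome with the least total error.

For a block $I$, let $I^+$ be $I$ extended by $h$ positions on each side. Call $I$ \emph{inner} if $|I|=\ell$ and $I^+\subseteq[1..n]$. At most four blocks are not inner. For inner $I,J$, let $\mathrm{cost}(I,J)\le\ell$ be the least distance from $Y[I]$ to a substring of $Z^j\langle J^+\rangle$. Run $\lceil K\ln(n+1)\rceil$ greedy steps with $b(I,J)=\ell-\mathrm{cost}(I,J)$, obtaining a set $D$. The function $F$ takes integer values not exceeding $n$. By Lemma~\ref{lem:greedy}, the sum $\sum_I\min_{J\in D}\mathrm{cost}(I,J)$ is therefore at most the corresponding sum for any set of at most $K$ inner blocks.

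On an inner block $I$, let $Z^{j+1}$ be the closest substring of any $Z^j\langle J^+\rangle$ with $J\in D$, optimally aligned. On the other blocks keep $Z^j$ and its alignment. Let $D_{j+1}$ consist of the strings $Z^j\langle J^+\rangle$ for $J\in D$ and the strings $Z^j\langle I\rangle$ for non-inner $I$. The invariant holds.

\emph{Distortion.} Let $T$ attain $E=E_k(Y)$, and let $e$ be the error function of an optimal alignment of $T$ to $Y$. For inner $I$, let $t_I$ be the substring of $T\#^n$ of length $\ell+2h$ that starts where $T\langle I^+\rangle$ starts. One of $t_I$ and $T\langle I^+\rangle$ is a prefix of the other. Their lengths differ by at most $e(I^+)$, and for Hamming distance they are equal. Hence
\[
d(Y[I^+],t_I)\le2e(I^+).
\]
Since $(\ell+2h)/(h+1)<2L+2$, Lemmas~\ref{lem:pad} and~\ref{lem:classes} split the inner blocks into at most $K$ classes. For $I,J$ in one class, the middle $\ell$ symbols of $t_I$ occur in $t_J$. Let $I'\subseteq J^+$ be the interval at the same relative position. Applying Lemma~\ref{lem:crop} twice gives $d(Y[I],Y[I'])\le2e(I^+)+2e(J^+)$. As $Z^j\langle I'\rangle$ is a substring of $Z^j\langle J^+\rangle$,
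\[
\mathrm{cost}(I,J)\le2e(I^+)+2e(J^+)+f_j(J^+).
\]
Choose in every class the member $J$ that minimizes $2e(J^+)+f_j(J^+)$. Then each $I$ in the class has $\mathrm{cost}(I,J)\le4e(I^+)+f_j(I^+)$, and the greedy set does at least as well in total. A non-inner block contributes $f_j(I)$.

Averaged over the shifts, a position lies in at most $(\ell+2h)/\ell\le1+1/L$ extended blocks. The best shift thus gives
\[
c_{j+1}\le(1+1/L)(c_j+4E).
\]
It follows that $c_j\le4E\sum_{i=1}^{j}(1+1/L)^i\le11LE$ for all $j\le L$. We output $Z=Z^L$.

\emph{Size.} Each $D_{j+1}$ has $\bigO(kL\log n)$ members. A member has the form $Z^j\langle W\rangle$ with $|W|\le2\tau^{j+1}$, so it is a concatenation of at most $2\tau+1$ substrings of members of $D_j$. The last grid has at most $k+1$ blocks. Thus $Z$ is obtained from single symbols by $\bigO(k\tau L^2\log n)$ concatenations and substring extractions. All strings involved have length at most $n+11Ln$, and Lemma~\ref{lem:avl} gives the SLP.
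\end{proof}

\section{An Approximation Scheme}

From now on $d$ is the Hamming distance.

\begin{theorem}\label{thm:main}
There are a deterministic encoder and decoder, both running in time polynomial in $n$, with the following property. Given $Y$, $k$ and $0<\epsilon\le1$, the encoder writes $\bigO(k\,\epsilon^{-10}\log^{20}n)$ bits, from which the decoder produces $Z\in\Sigma^n$ with
\[
\ham(Y,Z)\le(1+\epsilon)\,E_k(Y).
\]
\end{theorem}

The linear dependence on $k$ is necessary. The $2^{k-1}$ strings made of $k-1$ arbitrary bits followed by zeros all have $E_k=0$, so they need distinct codes.

\subsection{Strings as Vectors}

We may assume $k<n$ and $\epsilon\ge1/n$, since otherwise $Y$ can be written verbatim. Let $T$ attain $E=E_k(Y)$. Pad $Y$ and $T$ with a new symbol until their length is a power of two, and redefine $n=2^L$ and $\Sigma$ accordingly. Now $\gamma^*(T)\le k+1$, and still $\ham(Y,T)=E$. At the end the decoder cuts off the padding and replaces any remaining copy of the new symbol by $1$. This does not increase the distance.

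Apply Theorem~\ref{thm:slp} with parameters $k+1$ and $\tau=2$. It gives a \emph{baseline} string $A$ with $a:=\ham(Y,A)\le11LE$, whose SLP takes $\bigO(k\log^5n)$ bits. We include this SLP in the code. If $a=0$ we stop. Otherwise the encoder will choose the best of several candidates, one of which is $A$, so in the analysis we may assume $E\le a$.

Identify a string $X$ with the vector in $\mathbb R^{[1..n]\times\Sigma}$ that has a $1$ at each pair $(x,X[x])$ and zeros elsewhere. Then $\ip X{X'}=n-\ham(X,X')$, and $\|X-X'\|^2=2\ham(X,X')$ in the Euclidean norm. Put
\[
y=Y-A,\qquad\theta=T-A,\qquad\Lambda=4a.
\]
The encoder knows $y$ and $\Lambda$, but not $\theta$. We have
\begin{equation}\label{eq:norms}
\|y\|^2=\Lambda/2,\qquad\|\theta\|^2\le\Lambda,\qquad4\le\Lambda\le44LE.
\end{equation}
All errors below are measured against $\Lambda$, which is why the final guarantee is multiplicative. Let $\beta$ be the largest power of two not exceeding $\epsilon/(400L^2)$, and set
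\[
K=3(k+2),\qquad R=6\beta^{-4},\qquad\rho=\beta^4\Lambda .
\]

Positions are read cyclically. For a cyclic interval $I$, the restriction $v[I]$ of a vector $v$ is reindexed to start at $1$. For $w\in\mathbb R^{[1..\ell]\times\Sigma}$ and an integer $s$, the \emph{shift} $w^s\in\mathbb R^{[1..\ell]\times\Sigma}$ is given by $w^s(i,c)=w(i+s,c)$, where entries out of range are zero.

\subsection{One Scale}

The procedure $\textsc{Refine}(z,g,\ell)$ receives two vectors $z,g$ and a power of two $\ell\le n$. It splits $[1..n]$ into $n/\ell$ blocks of length $\ell$, sets $u=0$, and repeats the following \emph{round}.
\begin{enumerate}
\item Let $r=z-u$. For a block $I$ and $w\in\mathbb R^{[1..\ell]\times\Sigma}$, define $\gain(I,w)=\ip{r[I]}w^2/\|w\|^2$, with $\gain(I,0)=0$.
\item Run $K$ greedy steps with $b(I,J)=\max_{|s|\le\ell}\gain(I,r[J]^s)$. Call the selected blocks the \emph{pivots} of the round.
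\item The \emph{menu} of a block $I$ consists of
\begin{itemize}
\item $u[I]$ and $g[I]$;
\item $A[I']-A[I]$, for every cyclic interval $I'$ of length $\ell$;
\item $r[J]^s$, for every pivot $J$ and every $|s|\le\ell$.
\end{itemize}
Let $w_I$ be a menu vector of largest gain. If $\sum_I\gain(I,w_I)<\rho$, return $u$.
\item For each $I$ with $\gain(I,w_I)\ge\rho/(2n)$, add $\lambda_Iw_I$ to $u[I]$. Here $\lambda_I$ is the signed power of two whose ratio to $\ip{r[I]}{w_I}/\|w_I\|^2$ lies in $(1/2,1]$.
\end{enumerate}

Every block is thus built from data the decoder can know and from a few shared pivots. The procedure stops when nothing on the menus explains much of the residual $r$. The residual may still be large at that point, but it is nearly orthogonal to $\theta$.

\begin{lemma}\label{lem:refine}
If $\|z\|^2\le2\Lambda$, then \textsc{Refine} stops within $R$ rounds, and its output $u$ satisfies
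\begin{enumerate}
\item[(i)] $\|u\|\le\|z\|+\beta^2\sqrt\Lambda$,
\item[(ii)] $|\ip{z-u}g|\le\beta^2\sqrt\Lambda\,\|g\|$,
\item[(iii)] $|\ip{z-u}\theta|\le4\beta\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
An update lowers $\|r[I]\|^2$ by at least $\frac34\gain(I,w_I)$, and the blocks skipped in step~4 have total gain at most $\rho/2$. So every round but the last lowers $\|r\|^2$ by at least $3\rho/8$. This bounds the number of rounds by $1+16/(3\beta^4)\le R$, and shows that $\|r\|\le\|z\|$ throughout.

Let $r=z-u$ be the final residual. If $v[I]$ is on the menu of $I$ for every block $I$, then the stopping condition and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:menu}
|\ip rv|\le\sum_I\sqrt{\gain(I,w_I)}\;\|v[I]\|\le\beta^2\sqrt\Lambda\,\|v\|.
\end{equation}
Taking $v=g$ proves (ii). Taking $v=u$ and using $\|u\|^2=\ip zu-\ip ru$ proves (i).

For (iii), let $I^+$ be the concatenation of block $I$ with its two cyclic neighbors, repeating blocks if there are fewer than three. Each $T[I^+]$ is a substring of $T^4$, and $\gamma^*(T^4)\le k+2$. Lemma~\ref{lem:classes} with $h=\ell$ partitions the blocks into at most $K$ classes and gives offsets $o_I$.

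In each class $C$ choose the member $J_C$ that minimizes $\|\theta[J_C^+]\|$. For $I\in C$, let $I'$ be the block $J_C$ moved by $o_{J_C}-o_I$ positions. Then $I'$ lies within $J_C^+$ and $T[I']=T[I]$. Moreover
\begin{equation}\label{eq:avg}
\sum_I\|\theta[I']\|^2\le\sum_C|C|\,\|\theta[J_C^+]\|^2\le\sum_I\|\theta[I^+]\|^2\le3\Lambda.
\end{equation}
Define $v$ by $v[I]=A[I']-A[I]$. Since $T[I']=T[I]$, we also have $v[I]=\theta[I]-\theta[I']$. Therefore $\|v\|\le(1+\sqrt3)\sqrt\Lambda$ and
\begin{equation}\label{eq:split}
\ip r\theta=\ip rv+\sum_I\ip{r[I]}{\theta[I']}.
\end{equation}
By~\eqref{eq:menu}, the first term is at most $3\beta^2\Lambda$ in absolute value.

To bound the second term, we put the blocks of a class in common coordinates: index $i$ of $I^+$ receives coordinate $i-o_I$. Let $\hat r_I$ be $r[I]$, which occupies indices $\ell+1,\dots,2\ell$ of $I^+$, written in these coordinates and extended by zeros. Let $\hat\theta_C$ be $\theta[J_C^+]$ written in the same way. For $I,J\in C$,
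\[
\ip{r[I]}{\theta[I']}=\ip{\hat r_I}{\hat\theta_C},\qquad
\ip{r[I]}{r[J]^{\,o_J-o_I}}=\ip{\hat r_I}{\hat r_J}.
\]
Put $Q_C=\|\sum_{I\in C}\hat r_I\|^2/|C|$ and $Q=\sum_CQ_C$. By Cauchy--Schwarz and~\eqref{eq:avg},
\begin{equation}\label{eq:second}
\Big|\sum_I\ip{r[I]}{\theta[I']}\Big|\le\sum_C\sqrt{Q_C}\cdot\sqrt{|C|}\,\|\hat\theta_C\|\le\sqrt{3\Lambda Q}.
\end{equation}

It remains to show that $Q$ is small. Let $N_C=\sum_{J\in C}\|\hat r_J\|^2$. Classes with $N_C=0$ have $Q_C=0$ and can be ignored, and if $r=0$ there is nothing to prove. In each remaining class pick one block $J$ with probability $\|\hat r_J\|^2/N_C$. A shift does not increase the norm, so $b(I,J)\ge\ip{\hat r_I}{\hat r_J}^2/\|\hat r_J\|^2$ for $I\in C$. The expectation of $\sum_{I\in C}b(I,J)$ is therefore at least
\[
\frac1{N_C}\sum_{I,J\in C}\ip{\hat r_I}{\hat r_J}^2\ \ge\ \frac1{N_C|C|^2}\Big(\sum_{I,J\in C}\ip{\hat r_I}{\hat r_J}\Big)^2=\frac{Q_C^2}{N_C}.
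\]
Hence some set $D^*$ of at most $K$ blocks has
\[
F(D^*)\ge\sum_C\frac{Q_C^2}{N_C}\ge\frac{Q^2}{\|r\|^2}\ge\frac{Q^2}{2\Lambda}.
\]
By Lemma~\ref{lem:greedy}, the pivots of the last round achieve at least half of this value. The procedure stopped, so $Q^2/(4\Lambda)<\rho$, that is, $Q<2\beta^2\Lambda$. Combining \eqref{eq:split} and~\eqref{eq:second} gives $|\ip r\theta|\le(3\beta^2+\sqrt6\,\beta)\Lambda\le4\beta\Lambda$.
\end{proof}

\subsection{All Scales}

Given a vector $g$, set $z_0=y$ and $z_j=\textsc{Refine}(z_{j-1},g,2^j)$ for $j=1,\dots,L$. Define $\textsc{Sketch}(g)=z_L$. A \emph{step} is the record of one update of one block. It consists of the round number, the name of the menu vector used, and the coefficient $\lambda_I$.

\begin{lemma}\label{lem:sketch}
The vector $z=\textsc{Sketch}(g)$ satisfies
\[
\|z\|^2\le2\Lambda,\qquad|\ip{y-z}\theta|\le4L\beta\Lambda,\qquad|\ip{y-z}g|\le L\beta^2\sqrt\Lambda\,\|g\|.
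\]
It can be reconstructed exactly from $A$, $g$ and a list of $\bigO(kLR^2)$ steps, positions and symbols.
\end{lemma}
\begin{proof}
By induction, Lemma~\ref{lem:refine}(i) gives $\|z_j\|\le\sqrt{\Lambda/2}+j\beta^2\sqrt\Lambda\le\sqrt{2\Lambda}$. So the lemma applies at every level. Summing (iii) and (ii) over the levels gives the other two inequalities.

The \emph{history} of a block at level $j$ is the list of its at most $R$ steps. For every pivot $J$ of every round at every level $j$, we store its position, its history, and the histories of its two halves at level $j-1$. When $j=1$ we store the two symbols of $Y[J]$ in place of the last two histories. We also store the history of the single block at level $L$. There are at most $LRK$ pivots, so the list has the claimed length.

We recover the residuals $r[J]$ of the pivots in order of level, and within a level in order of round. Replaying a history through round $t$ requires only $A$, $g$ and the pivot residuals of rounds $1,\dots,t$ of the same level. Consider a pivot $J$ of round $t$ at level $j$. The histories of its halves give $z_{j-1}[J]$, and for $j=1$ this vector is $Y[J]-A[J]$. Its own history through round $t-1$ gives $u[J]$ at the start of round $t$. The difference is $r[J]$. Once all pivot residuals are known, the history of the top block gives $z_L$.
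\end{proof}

\subsection{From Correlations to a String}

The vector $A+\textsc{Sketch}(g)$ need not be close to $Y$. It can only stand in for $Y$ when tested against $\theta$ and against $g$. We therefore choose $g$ from our current candidate, use the sketch to improve the candidate, and repeat.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal P$ be the convex set of vectors that assign a probability distribution on $\Sigma$ to each position, and let $\Pi$ be the Euclidean projection onto $\mathcal P$. Let $1/\eta$ be the least power of two that is at least $1/(L\beta)$, and let $M=\eta^{-2}$. Thus $L\beta/2<\eta\le L\beta$. Start with $q_1=A$, and for $m=1,\dots,M$ put
\[
g_m=q_m-A,\qquad z^m=\textsc{Sketch}(g_m),\qquad p_m=A+z^m,\qquad q_{m+1}=\Pi(q_m+\eta p_m).
\]

\emph{Some $q_m$ is nearly optimal.} The map $q\mapsto\Pi(q+\eta A)$ fixes $A$, and $\Pi$ does not increase distances. So $\|g_{m+1}\|\le\|g_m\|+\eta\|z^m\|$, and
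\begin{equation}\label{eq:g}
\|g_m\|\le M\eta\sqrt{2\Lambda}=\sqrt{2\Lambda}/\eta .
\end{equation}
Since $T\in\mathcal P$, the projection satisfies $\ip{q_m+\eta p_m-q_{m+1}}{T-q_{m+1}}\le0$. Equivalently,
\[
\eta\ip{p_m}{T-q_{m+1}}\le\tfrac12\big(\|T-q_m\|^2-\|T-q_{m+1}\|^2-\|q_{m+1}-q_m\|^2\big).
\]
We also have
\[
\eta\ip{p_m}{q_{m+1}-q_m}\le\eta\ip A{q_{m+1}-q_m}+\tfrac12\eta^2\|z^m\|^2+\tfrac12\|q_{m+1}-q_m\|^2 .
\]
Add the two inequalities and sum over $m$. The terms containing $A$ telescope to $\eta\ip A{q_{M+1}-A}$, which is at most $0$. Hence
\[
\eta\sum_{m=1}^M\ip{p_m}{T-q_m}\le\tfrac12\|\theta\|^2+M\eta^2\Lambda\le\tfrac32\Lambda .
\]
So some $m\le M$ has $\ip{p_m}{T-q_m}\le\frac32\eta\Lambda$. Now $Y-p_m=y-z^m$ and $T-q_m=\theta-g_m$. For this $m$, Lemma~\ref{lem:sketch}, \eqref{eq:g} and~\eqref{eq:norms} give
\begin{align*}
\ip Y{T-q_m}&=\ip{p_m}{T-q_m}+\ip{y-z^m}\theta-\ip{y-z^m}{g_m}\\
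&\le\tfrac32L\beta\Lambda+4L\beta\Lambda+2\sqrt2\,\beta\Lambda\ \le\ 9L\beta\Lambda\ \le\ 396L^2\beta E\ \le\ \epsilon E.
\end{align*}
As $\ip YT=n-E$, this says that $n-\ip Y{q_m}\le(1+\epsilon)E$.

\emph{Rounding.} For $\xi\in[0,1)$, let $Z_{m,\xi}[x]$ be the least symbol $c$ with $\sum_{c'\le c}q_m(x,c')>\xi$. If $\xi$ is uniform, the expected value of $\ham(Y,Z_{m,\xi})$ is $n-\ip Y{q_m}$. The string $Z_{m,\xi}$ changes only when $\xi$ reaches one of these partial sums. A best $\xi$ is therefore either $0$ or a partial sum, and is named by $\bigO(\log n)$ bits. The encoder tries all $m$ and all such $\xi$, and keeps the string closest to $Y$. The choice $m=1$ yields $A$, as promised.

The code consists of the parameters, the SLP of $A$, the lists of Lemma~\ref{lem:sketch} for $z^1,\dots,z^M$, and the names of $m$ and $\xi$. The decoder computes $q_1,z^1,q_2,z^2,\dots$ in turn and then rounds.

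\emph{Precision and time.} Since $\epsilon\ge1/n$, the numbers $1/\beta$, $R$ and $M$ are polynomial in $n$. So is the number of arithmetic operations. We check that exact rational arithmetic suffices.

Every menu vector has norm $\bigO(\sqrt n)$, because $\Lambda\le4n$, $\|u\|\le2\|z\|$, $\|r\|\le\|z\|$, and $g_m$ is a difference of two points of $\mathcal P$. A coefficient is used only when the gain is at least $\rho/(2n)$, so
\[
|\lambda_I|\ge\frac{\sqrt{\rho/(2n)}}{2\|w_I\|}\ge n^{-\bigO(1)}.
\]
Each round therefore multiplies a common denominator of all current vectors by a power of two of size $n^{\bigO(1)}$. So does the multiplication by $\eta$. At each position, $\Pi$ subtracts a threshold and replaces negative entries by zero. The threshold is a sum of entries, minus one, divided by an integer at most $|\Sigma|$. Thus $\Pi$ multiplies the common denominator by at most $|\Sigma|!$. The common denominator $B$ consequently has $n^{\bigO(1)}$ bits throughout, and both algorithms run in polynomial time.

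Finally, $|\lambda_I|\le\|r\|/\|w_I\|=\bigO(B\sqrt n)$. The exponent of $\lambda_I$, and hence an entire step, takes $\bigO(\log n)$ bits.

\emph{Size.} We have $M=\bigO((L\beta)^{-2})$. The lists take $\bigO(M\cdot kLR^2\cdot\log n)=\bigO(k\beta^{-10})$ bits, which is $\bigO(k\,\epsilon^{-10}\log^{20}n)$. This dominates the rest of the code.
\end{proof}

\section{Removing Random Noise}

Theorem~\ref{thm:slp} alone says nothing when a constant fraction of the symbols is wrong. For random errors, however, we can run Theorem~\ref{thm:main} first. A string that has a short code and fits the data almost as well as the source must be close to the source. This is the familiar principle of denoising by compression~\cite{Don02,VV10}, for which we now have an efficient compressor.

Let $\sigma\ge2$. In the \emph{symmetric channel} with error rate $p$, each symbol is independently replaced, with probability $p$, by a uniformly random different symbol. Put $\mu=1-p-p/(\sigma-1)$. For binary strings, $\mu>0$ means $p<1/2$.

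\begin{corollary}\label{cor:noise}
Let $T\in\Sigma^n$ have an attractor of size $k$. Let $Y$ be the result of sending $T$ through a symmetric channel with $\mu$ bounded below by a positive constant. From $Y$ and $k$ we can compute in polynomial time an SLP of size $\bigO(k\log^4n)$ generating a string $T'$ such that, with probability at least $1-1/n$,
\[
\ham(T,T')=\bigO\big(k^{1/11}n^{10/11}\log^3n\big).
\]
\end{corollary}
\begin{proof}
Let $\epsilon=(k\log^{20}n/n)^{1/11}$. If $\epsilon>1$ the bound exceeds $n$ and a unary string will do. Otherwise Theorem~\ref{thm:main} gives a string $Z$ whose code has at most $s=\bigO(\epsilon n)$ bits, where $s$ does not depend on the noise. Since $E_k(Y)\le\ham(Y,T)\le n$,
\[
\ham(Y,Z)-\ham(Y,T)\le\epsilon n .
\]
Fix any $X\in\Sigma^n$ and let $H=\ham(X,T)$. The difference $\ham(Y,X)-\ham(Y,T)$ is a sum of $H$ independent variables in $[-1,1]$, each of mean $\mu$. By Hoeffding's inequality, it is at most $\mu H/2$ with probability at most $e^{-\mu^2H/8}$.

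Take a union bound over the fewer than $2^{s+1}$ codes of length at most $s$. With probability at least $1-1/n$, every string $X$ with such a code and with $H\ge8\mu^{-2}(s+1+\ln n)$ has difference greater than $\mu H/2$. In that event $\ham(Z,T)=\bigO(\epsilon n)$, and so $E_k(Z)=\bigO(\epsilon n)$.

Theorem~\ref{thm:slp}, applied to $Z$ with $\tau=2$, now returns an SLP of size $\bigO(k\log^4n)$ for a string $T'$ within distance $\bigO(\epsilon n\log n)$ of $Z$. The triangle inequality gives the claim.
\end{proof}

The error is $o(n)$ whenever $k=o(n/\log^{33}n)$. Since the output is an SLP, it can be given to any of the data structures cited in the introduction.

\section{Conclusions}

The attractor property is enough to compress a string that is merely close to a repetitive one. With a polylogarithmic overhead in size, a polynomial-time algorithm comes within $1+\epsilon$ of the Hamming distortion achieved by the best string with a small attractor. It does so without ever finding that string or its attractor.

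The main question we leave is whether linear combinations are necessary. Can an SLP of size $k\,\mathrm{polylog}\,n$ and distortion $\bigO(E_k(Y))$ be found in polynomial time? Short of this, it would be useful to have a code with the guarantee of Theorem~\ref{thm:main} and polylogarithmic-time random access.

For edit distance we know only the factor $\bigO(\log n/\log\log n)$ at this size, because our approximation scheme depends on Hamming distance being an inner product. Finally, we made no attempt to optimize exponents. The least overhead in size, and the least error achievable in polynomial time in Corollary~\ref{cor:noise}, remain to be determined.

\end{document}
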